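\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\dist}{{\rm dist}}
\newcommand{\R}{{\bf R}}

\title{Hardy-Rellich-Sobolev inequalities with two sharp constants on convex and mean convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $m\geq 2$ and $2m<N<4m$. We show that on every convex or mean convex domain of $\R^N$ the sharp Hardy-Rellich inequality for $(-\Delta)^m$, involving the distance to the boundary, admits the critical Sobolev norm as a remainder, with the best Sobolev constant of $\R^N$. The range of dimensions is optimal on every domain. A second variation argument reduces the problem to a linear inequality, which is then proved with the aid of two explicit vector fields.

\medskip
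\noindent {\bf AMS 2020 MSC:} 35A23 (26D10, 35J40, 46E35)\\
{\bf Keywords:} Polyharmonic operator, Hardy-Sobolev-Maz'ya inequality, mean convex domain, critical dimensions, sharp constants
\end{abstract}

\section{Introduction}\label{sec1}

Let $\Omega\neq\R^N$ be a domain and set $d(x)=\dist(x,\partial\Omega)$. When $\Omega$ is convex, the Hardy-Rellich inequality of Owen \cite{O} states that
\begin{equation}
\int_{\Omega}|\nabla^m u|^2dx\geq A(m)\int_{\Omega}\frac{u^2}{d^{2m}}dx,\qquad
A(m)=\prod_{j=1}^m\Big(j-\frac12\Big)^2,
\label{owen}
\end{equation}
for $u\in C^\infty_c(\Omega)$, and $A(m)$ cannot be increased. Here $\nabla^m u$ is the full tensor of derivatives of order $m$, so the left-hand side is the quadratic form of $(-\Delta)^m$. For $m=1$ remainder terms were found by Brezis and Marcus \cite{BM} and by M. and T. Hoffmann-Ostenhof and Laptev \cite{HHL}. For general $m$, Barbatis \cite{B} added to (\ref{owen}) either an optimal series of logarithmic terms or a multiple of $|\Omega|^{-2m/N}\int u^2dx$.

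When $N>2m$ the same form also satisfies the Sobolev inequality
\begin{equation}
\int_{\R^N}|\nabla^m u|^2dx\geq S(m,N)\|u\|_q^2,\qquad q=\frac{2N}{N-2m},
\label{sob}
\end{equation}
whose best constant
\[
S(m,N)=\frac{\Gamma(\frac N2+m)}{\Gamma(\frac N2-m)}\,|S^N|^{2m/N}
\]
is attained by the functions $(\epsilon^2+|x|^2)^{m-N/2}$; see \cite{L,Be}. A remainder $\|u\|_q^2$ in (\ref{owen}) is stronger than the volume term, by H\"older's inequality, and its coefficient can be at most $S(m,N)$. The question is whether this value is admissible, that is, whether the right-hand sides of (\ref{owen}) and (\ref{sob}) can be added.

For $m=1$ a Sobolev remainder was obtained by Maz'ya \cite{M} on a half-space and by Filippas, Maz'ya and Tertikas \cite{FMT} on smooth convex domains. Frank and Loss \cite{FLo} showed that one constant serves for all convex domains. Benguria, Frank and Loss \cite{BFL} proved that on a half-space of $\R^3$ the best coefficient is $S(1,3)$.

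For $m\geq2$ the results known to us concern the half-space and the ball, where analysis on hyperbolic space is available. There Lu and Yang \cite{LY1} obtained a Sobolev remainder, and its best coefficient was shown to be $S(m,N)$ in the single dimension $N=2m+1$ \cite{LY1,Ho,LY2}. On general convex domains we are not aware of a published inequality of this kind, even with an unspecified coefficient. In a related direction, Gazzola and Grunau \cite{GG} proved that on bounded domains an $L^2$ term can be added to (\ref{sob}) exactly when $2m<N<4m$. These are the critical dimensions of Pucci and Serrin \cite{PS}.

In this article we answer the question for all $m\geq2$, all $N>2m$ and all convex or mean convex domains. We call $\Omega$ {\em mean convex} if its boundary is $C^2$ and has non-negative mean curvature, with the sign for which balls are mean convex. Boundedness is not assumed. Our main result is
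\begin{theorem}\label{thm:1}
Let $m\geq2$ and $2m<N<4m$, and let $\Omega\neq\R^N$ be a convex or mean convex domain. Then
\begin{equation}
\int_{\Omega}|\nabla^m u|^2dx\geq A(m)\int_{\Omega}\frac{u^2}{d^{2m}}dx
+S(m,N)\Big(\int_\Omega|u|^{\frac{2N}{N-2m}}dx\Big)^{\frac{N-2m}{N}}
\label{main}
\end{equation}
for all $u\in C^\infty_c(\Omega)$.
\end{theorem}
Both constants and the range of dimensions are optimal:
\begin{theorem}\label{thm:2}
Let $N>2m$ and let $\Omega\neq\R^N$ be a convex or mean convex domain. Suppose that for some $a>0$ and $b\geq0$
\[
\int_{\Omega}|\nabla^m u|^2dx\geq a\int_{\Omega}\frac{u^2}{d^{2m}}dx+b\|u\|_q^2,\qquad u\in C^\infty_c(\Omega).
\]
Then {\rm (i)} $a\leq A(m)$ and $b\leq S(m,N)$. {\rm (ii)} If $N\geq4m$ then $b<S(m,N)$.
\end{theorem}
Theorem \ref{thm:1} will be deduced from the following linear improvement of (\ref{owen}). We set $c_j=(\frac N2-j)(\frac N2+j-1)$.
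\begin{theorem}\label{thm:3}
Let $m$, $N$ and $\Omega$ be as in Theorem \ref{thm:1}. Let $x_0\in\R^N$, $\epsilon>0$ and $\rho(x)=2\epsilon/(\epsilon^2+|x-x_0|^2)$. Then
\begin{equation}
\int_{\Omega}|\nabla^m u|^2dx\geq A(m)\int_{\Omega}\frac{u^2}{d^{2m}}dx+c_m\int_\Omega|\nabla^{m-1}(\rho u)|^2dx
\label{lin}
\end{equation}
for all $u\in C^\infty_c(\Omega)$.
\end{theorem}

We note two consequences of Theorem \ref{thm:1} and H\"older's inequality. The operator $(-\Delta)^m-A(m)d^{-2m}-V$ is non-negative whenever $\|V_+\|_{N/2m}\leq S(m,N)$, which is the optimal condition even when the Hardy-Rellich potential is absent. Also, the volume term of \cite{B} may be taken to be $S(m,N)|\Omega|^{-2m/N}\int u^2dx$. For $m=2$ and $N=5$ this coefficient is about $102$, compared with about $30$ in \cite{B}.

Our method does not cover $m=1$, and for $N\geq4m$ it does not determine the best coefficient. Theorem \ref{thm:1} disagrees with remarks in \cite{LY1,LY2} on the half-space in dimensions $2m+2\leq N<4m$; we discuss this at the end of the article.

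The proofs in \cite{BFL,LY1,Ho,LY2} rest on pointwise bounds for an explicit Green function, which is not available on a general domain. We use instead the second variation argument by which Frank and Lieb \cite{FLi} proved sharp inequalities on the sphere, extended to higher orders by Case \cite{C}. In the presence of a potential this argument leads to (\ref{lin}). On the sphere, the difference of the two differential terms in (\ref{lin}) turns out to be a sum of polyharmonic forms of order $m-1$. These are estimated from below along the normals to the boundary.

The estimates along normals are given in Section \ref{sec2}. They yield two weighted inequalities in Section \ref{sec3}, whose weights are compared in Section \ref{sec4}. Theorems \ref{thm:3} and \ref{thm:1} are proved in Section \ref{sec5} and Theorem \ref{thm:2} in Section \ref{sec6}. All functions are real-valued.

\section{One dimensional estimates}\label{sec2}

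We use the convention $A(0)=1$.
\begin{lemma}\label{lem:1d}
Let $0<\ell\leq\infty$ and let $J$ be a positive, non-increasing $C^1$ function on $[0,\ell)$. For $\varphi\in C^\infty_c(0,\infty)$ there holds
\begin{align}
\int_0^\ell(\varphi^{(k)})^2J\,dh&\geq A(k)\int_0^\ell\frac{\varphi^2}{h^{2k}}J\,dh, & k&\geq0,\label{1da}\\
\int_0^\ell(\varphi^{(k)})^2J\,dh&\geq 4A(k)\int_0^\ell\Big[\Big(\frac{\varphi}{h^{k-1}}\Big)'\Big]^2J\,dh, & k&\geq1.\label{1db}
\end{align}
\end{lemma}
{\em Proof.} If $\psi\geq0$ is Lipschitz with compact support in $(0,\infty)$, integration by parts gives
\begin{equation}
\int_0^\ell\psi'J\,dh\geq0 .
\label{mono}
\end{equation}
Take $\psi=g^2h^{1-2j}$, where $g\in C^\infty_c(0,\infty)$ and $j\geq1$. The Cauchy-Schwarz inequality then yields
\begin{equation}
\int_0^\ell\frac{(g')^2}{h^{2j-2}}J\,dh\geq\Big(j-\frac12\Big)^2\int_0^\ell\frac{g^2}{h^{2j}}J\,dh.
\label{hardy}
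\end{equation}
Using this for $j=1,\ldots,k$ proves (\ref{1da}). For (\ref{1db}) let $g=h\varphi'-(k-1)\varphi$. Then $g^{(k-1)}=h\varphi^{(k)}$ and $(\varphi/h^{k-1})'=g/h^k$. Applying (\ref{hardy}) to $g^{(k-j)}$ for $j=2,\ldots,k$ gives the result, since $\prod_{j=2}^k(j-\frac12)^2=4A(k)$. $\hfill //$

\medskip
If $\Omega$ is convex, each compact subset lies in a smooth convex domain $\Omega'\subset\Omega$, and $\dist(\cdot,\partial\Omega')\leq d$ on $\Omega'$. It is therefore enough to prove Theorems \ref{thm:1} and \ref{thm:3} for mean convex domains. We assume mean convexity until the end of Section \ref{sec5}.

For $\xi\in\partial\Omega$ let $\nu(\xi)$ be the inner unit normal, let $\kappa_i(\xi)$ be the principal curvatures, and let
\[
\ell(\xi)=\sup\{h>0:\ \dist(\xi+h\nu(\xi),\partial\Omega)=h\}.
\]
We recall the standard properties of the $C^1$ map $(\xi,h)\mapsto\xi+h\nu(\xi)$. It is injective on $\{0<h<\ell(\xi)\}$. The image of this set is $\Omega$ apart from the image of the graph of $\ell$, which is a null set. On the image $d=h$ and $\nabla d=\nu$. The Jacobian is $J=\prod_i(1-h\kappa_i)$, all of whose factors are positive, and
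\[
\frac{\partial_hJ}{J}=-\sum_i\frac{\kappa_i}{1-h\kappa_i}\leq-\sum_i\kappa_i\leq0 .
\]
From now on we write $\nu=\nabla d$. Integrating (\ref{mono}) over $\xi$ we obtain
\begin{equation}
\int_\Omega\nu\cdot\nabla\psi\,dx\geq0
\label{super}
\end{equation}
for every Lipschitz $\psi\geq0$ with compact support in $\Omega$. For a vector $X$ we set $X^\perp=X-(X\cdot\nu)\nu$.

\begin{prop}\label{p:ray}
Let $k\geq1$, $f\in C^\infty_c(\Omega)$, $F=f/d^{k-1}$ and $T=(2k-1)^2/k$. Then
\[
\int_\Omega|\nabla^kf|^2dx\geq4A(k)\int_\Omega\Big((\nu\cdot\nabla F)^2+\frac1T|(\nabla F)^\perp|^2\Big)dx .
\]
\end{prop}
{\em Proof.} Fix $\xi\in\partial\Omega$ and complete $\nu(\xi)$ to an orthonormal basis by $e_1,\ldots,e_{N-1}$. Let $\varphi(h)=f(\xi+h\nu)$ and $\varphi_i(h)=e_i\cdot\nabla f(\xi+h\nu)$. Keeping only the components of $\nabla^kf$ with at most one tangential index, we have
\[
|\nabla^kf|^2\geq(\varphi^{(k)})^2+k\sum_i(\varphi_i^{(k-1)})^2
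\]
along the normal. We apply (\ref{1db}) to $\varphi$ and (\ref{1da}), with $k-1$ in place of $k$, to each $\varphi_i$, and then integrate over $\xi$. The result follows because $(\nabla F)^\perp=(\nabla f)^\perp/d^{k-1}$ and $kA(k-1)=4A(k)/T$. $\hfill //$

\section{Weighted inequalities}\label{sec3}

We take $x_0=0$, which need not belong to $\Omega$, fix $\epsilon>0$ and define
\[
r=(\epsilon^2+|x|^2)^{1/2},\qquad \sigma=\frac dr,\qquad t=-\frac{x\cdot\nu}{r}\in[-1,1].
\]
In this section and the next two we also write
\[
k=m-1,\qquad c=m-\frac12,\qquad \beta=N-2m,\qquad \mu=\frac\beta k,\qquad T=\frac{(2k-1)^2}{k}.
\]
The hypotheses of Theorem \ref{thm:1} then read $k\geq1$ and $1\leq\beta\leq2k+1$.

Let $p\geq0$. A pair $(\alpha,Y)$ of non-negative $C^1$ functions of $\sigma\in[0,\infty)$ will be called {\em $p$-admissible} if $(2p+1)Y+\sigma Y'\geq0$. To such a pair we associate the vector field
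\[
Z=\alpha(\sigma)\nu-Y(\sigma)\frac xr ,
\]
which satisfies
\begin{equation}
Z\cdot\nu=\alpha+Yt,\qquad |Z^\perp|^2\leq Y^2(1-t^2),
\label{Z}
\end{equation}
and the functions
\begin{align}
G_{j,p}(\sigma,t)={}&(2j-1)\alpha-\sigma\alpha'+\sigma\big[(N-2p-1)Y-\sigma Y'\big]\nonumber\\
&+t\big[(2j-1)Y-\sigma Y'-2p\sigma\alpha-\sigma^2\alpha'\big].
\label{G}
\end{align}
The next lemma is an instance of the vector field method for Hardy inequalities; see for example \cite{BFT}.
\begin{lemma}\label{lem:div}
Let $(\alpha,Y)$ be $p$-admissible and let $F$ be Lipschitz with compact support in $\Omega$. Then
\[
\int_\Omega G_{j,p}\frac{F^2}{r^{2p}d^{2j}}dx\leq2\int_\Omega\frac{F\,Z\cdot\nabla F}{r^{2p}d^{2j-1}}dx .
\]
\end{lemma}
{\em Proof.} Let $s=|x|/r\leq1$. Almost everywhere we have
\[
\nu\cdot\nabla r=-t,\qquad d\,\nu\cdot\nabla\sigma=\sigma(1+\sigma t),\qquad x\cdot\nabla\sigma=-t-\sigma s^2 .
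\]
Hence
\begin{align*}
-r^{2p}d^{2j}\,\nu\cdot\nabla\frac{\alpha}{r^{2p}d^{2j-1}}&=(2j-1)\alpha-2p\sigma t\alpha-\sigma(1+\sigma t)\alpha',\\
r^{2p}d^{2j}\,{\rm div}\frac{Yx}{r^{2p+1}d^{2j-1}}&=N\sigma Y-s^2\sigma\big[(2p+1)Y+\sigma Y'\big]+t\big[(2j-1)Y-\sigma Y'\big].
\end{align*}
By admissibility the sum of the right-hand sides is at least $G_{j,p}$. It remains to apply (\ref{super}) to $\psi=\alpha F^2r^{-2p}d^{1-2j}$ and the divergence theorem to the Lipschitz field $YF^2r^{-2p-1}d^{1-2j}x$. $\hfill //$

\medskip
We use the lemma twice, with different pairs. The first use strengthens the weight in the Hardy-Rellich inequality of order $k$. The gain will contain a term of relative size $d/r$, as in the half-space inequality of Maz'ya \cite{M} with remainder weight $(x_N|x|)^{-1}$.
\begin{prop}\label{p:W}
Let $(\alpha,Y)$ be $0$-admissible and set
\begin{equation}
W(\sigma,t)=4\big[G_{1,0}-(\alpha+Yt)^2-TY^2(1-t^2)\big].
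\label{W}
\end{equation}
Then
\[
\int_\Omega|\nabla^kf|^2dx\geq A(k)\int_\Omega W\frac{f^2}{d^{2k}}dx,\qquad f\in C^\infty_c(\Omega).
\]
\end{prop}
{\em Proof.} For $F=f/d^{k-1}$ we have
\[
\frac{2F}{d}Z\cdot\nabla F\leq(\nu\cdot\nabla F)^2+\frac1T|(\nabla F)^\perp|^2+\big[(Z\cdot\nu)^2+T|Z^\perp|^2\big]\frac{F^2}{d^2}.
\]
We integrate and use (\ref{Z}), Lemma \ref{lem:div} with $j=1$, $p=0$, and Proposition \ref{p:ray}. $\hfill //$

\medskip
The second use gives a first order inequality in which the one-dimensional constant $c^2$ survives the presence of the factor $r^{-2\beta}$.
\begin{prop}\label{p:w}
Let $(\alpha,Y)$ be $\beta$-admissible, assume that $E:=G_{m,\beta}/c-1$ is positive, and set
\begin{equation}
w(\sigma,t)=\frac{\alpha^2+2\alpha Yt+Y^2}{E}.
\label{w}
\end{equation}
Then
\[
\int_\Omega w\,\frac{|\nabla v|^2}{r^{2\beta}d^{2m-2}}dx\geq c^2\int_\Omega\frac{v^2}{r^{2\beta}d^{2m}}dx,\qquad v\in C^\infty_c(\Omega).
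\]
\end{prop}
{\em Proof.} By (\ref{Z}) we have $|Z|^2\leq Ew$, and therefore
\[
2c\,d\,v\,Z\cdot\nabla v\leq c^2Ev^2+w\,d^2|\nabla v|^2 .
\]
We divide by $r^{2\beta}d^{2m}$, integrate, and use Lemma \ref{lem:div} with $j=m$, $p=\beta$. Since $cG_{m,\beta}-c^2E=c^2$, the result follows. $\hfill //$

\section{Comparison of the weights}\label{sec4}

The purpose of this section is to show that the weight supplied by Proposition \ref{p:W} can be made to dominate the weight required by Proposition \ref{p:w}. Here $\sigma$ and $t$ are independent variables and the domain plays no role.
\begin{prop}\label{p:comp}
Let $k\geq1$ and $1\leq\beta\leq2k+1$ be integers. The pairs in Propositions \ref{p:W} and \ref{p:w} can be chosen so that $W(\sigma,t)\geq w(\sigma,t)$ for all $\sigma>0$ and $|t|\leq1$.
\end{prop}

The pair defining $w$ will always have the form
\begin{equation}
\alpha=\Psi-\frac{\sigma\Psi'}{2k},\qquad Y=\frac\sigma k\Big(\beta\Psi+\frac{\sigma\Psi'}{2}\Big)
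\label{Psi}
\end{equation}
for some function $\Psi(\sigma)$. With $\vartheta=\sigma\,d/d\sigma$ we then have
\[
(2k+1-\vartheta)Y=\frac{\sigma}{2k}(2k-\vartheta)(2\beta+\vartheta)\Psi=\sigma(2\beta+\vartheta)\alpha .
\]
So the coefficient of $t$ in (\ref{G}) vanishes, and
\begin{equation}
G_{m,\beta}=2c\alpha-\sigma\alpha'+(2k+1-\beta)\sigma Y-\sigma^2Y'.
\label{Gm}
\end{equation}
In particular $E$ does not depend on $t$. We write $t_+=\max\{t,0\}$ and define
\[
K=\mu^2\quad\mbox{if }\beta\leq2k,\qquad\quad K=2k+5\quad\mbox{if }\beta=2k+1 .
\]

\begin{lemma}\label{lem:w}
{\rm (i)} If $\beta\leq2k$, the pair in Proposition \ref{p:w} can be chosen so that $w\leq1+2\mu\sigma t+K\sigma^2$.

\noindent {\rm (ii)} If $\beta=2k+1$ and $k\geq2$, it can be chosen so that $w\leq1+2\mu\sigma t_++K\sigma^2$.
\end{lemma}
{\em Proof.} (i) Take $\Psi=1$. Then $\alpha=1$, $Y=\mu\sigma$ and $G_{m,\beta}=2c+(2k-\beta)\mu\sigma^2$, so that $E\geq1$.

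(ii) Let $z=\sigma^2/k$, $\Psi=1/(1+z)$ and $\phi=z\Psi=1-\Psi$. Since $\sigma\phi'=2\Psi\phi$, formula (\ref{Psi}) gives
\[
\alpha=\lambda\Psi,\quad\mbox{where }\lambda=1+\frac\phi k,\qquad\quad
Y=\frac\sigma k(\beta-\phi)\Psi\leq\mu\sigma\Psi .
\]
The function $\sigma Y=\phi(\beta-\phi)$ is increasing, so the pair is admissible. From (\ref{Gm}) we find
\[
G_{m,\beta}-c=c(\Psi-\phi)^2+\Big(4-\frac1k\Big)\Psi\phi-\phi^2+4\Big(1+\frac1k\Big)\Psi\phi^2 .
\]
Thus $E=\Psi^2R$ with
\[
R=(1-z)^2+\frac1c\Big[\Big(4-\frac1k\Big)z-z^2+4\Big(1+\frac1k\Big)z\phi\Big].
\]
It is enough to show that $R>0$ and
\begin{equation}
(\lambda^2-R)+2\mu\sigma t_+(\lambda-R)\leq\sigma^2(KR-\mu^2).
\label{need}
\end{equation}
Since $\lambda\geq1$ and $K\geq\mu^2$, this is clear whenever $R\geq\lambda^2$.

For $k=2$ we have $R=1-\frac35z+\frac35z^2+\frac{12}{5}z\phi$, so $R\geq1+\frac{12}{5}\phi\geq\lambda^2$ if $z\geq1$. For $k\geq3$ and $z\geq3$ we have $R\geq(1-\frac1c)(1-z)^2\geq\frac{20}{7}\geq\lambda^2$.

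In the remaining ranges $R\geq1-az+bz^2$, where
\[
(a,b)=\Big(\frac35,\frac95\Big)\quad(k=2,\ z\leq1),\qquad
(a,b)=\Big(2-\frac{4}{k+1},1\Big)\quad(k\geq3,\ z\leq3).
\]
In the first case we used $\phi\geq z/2$. In the second we used $\phi\geq z/4$ and $(4-\frac1k)/c\geq4/(k+1)$. Hence $R\geq R_0:=1-a^2/(4b)$, which equals $19/20$ and $4k/(k+1)^2$ respectively.

Now $\lambda\leq1+z/k$ and $\lambda^2\leq1+2z/k$. Also $\sqrt z(B-bz)\leq\frac23B^{3/2}(3b)^{-1/2}$ for $B>0$. Dividing (\ref{need}) by $z$, we see that it follows from
\[
a+\frac2k+\frac{4\mu}{3}\Big(\frac{k}{3b}\Big)^{1/2}\Big(a+\frac1k\Big)^{3/2}\leq k(KR_0-\mu^2).
\]
For $k=2$ the left-hand side is less than $4$ and the right-hand side is $4.6$. For $k\geq3$ we have
\[
\mu\leq\frac73,\qquad a+\frac2k\leq2,\qquad a+\frac1k\leq\frac{2(k-1)}{k},\qquad (k-1)^{3/2}\leq\frac{k^2}{3},\qquad KR_0\geq8 .
\]
The left-hand side is then at most $2+1.7k\leq2.4k$, and the right-hand side is at least $23k/9$. $\hfill //$

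\begin{lemma}\label{lem:W}
Assume that $k\geq2$, or that $k=\beta=1$. The pair in Proposition \ref{p:W} can be chosen so that $W\geq1+2\mu\sigma t_++K\sigma^2$.
\end{lemma}
{\em Proof.} For $\gamma>0$ to be chosen, let
\[
\kappa=\gamma+\frac\mu2,\qquad z=\kappa\sigma,\qquad y=(1-z)_+,\qquad \alpha=\frac{y^2}{2},\qquad Y=\gamma\sigma .
\]
With $g=(N-2)\gamma-T\gamma^2$, formula (\ref{W}) becomes
\[
\frac W4=\frac{y^2}{2}+zy-\frac{y^4}{4}+\sigma ty(z-\gamma y)+\sigma^2\big[g+\gamma^2(T-1)t^2\big].
\]
The first three terms add up to $\frac14+zy^2-\frac14z^4$ if $z\leq1$, and to zero if $z\geq1$. In both cases their sum is at least $\frac14+zy^2-\frac14\kappa^2\sigma^2$. Next consider
\[
H=zy^2+\sigma ty(z-\gamma y)-\frac\mu2\sigma t_+ ,
\]
and let $\mu_*=\max\{\mu/2,\mu-1\}$. If $t\geq0$, then $zy^2\geq\kappa\sigma ty^2$ and $1-y^2\leq z(1+y)$, so
\[
H\geq\sigma t\Big[zy-\frac\mu2(1-y^2)\Big]\geq\sigma tz\Big[y-\frac\mu2(1+y)\Big]\geq-\kappa\mu_*t\sigma^2 .
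\]
If $t<0$, then $H\geq zy(y-\sigma)\geq-\sigma^2/4$, because $z\leq1$ wherever $y\neq0$. The lemma therefore holds provided that
\begin{equation}
4g-\kappa^2-K\geq\max\{1,\Theta\},\qquad
\Theta:=4\max_{0\leq t\leq1}\big[\kappa\mu_*t-\gamma^2(T-1)t^2\big].
\label{cond}
\end{equation}

If $k=\beta=1$, then $N=5$ and $T=\mu=K=1$. With $\gamma=1/2$ condition (\ref{cond}) reads $3\geq2$.

If $k\geq2$, let $n=2+\mu$, so that $N-2=kn$, $2<n\leq\frac92$ and $T\geq\frac92$. We take $\gamma=kn/(2T)$. Then
\[
4g=4T\gamma^2=\frac{k^3n^2}{(2k-1)^2}\geq\frac89n^2,\qquad
\gamma\leq\frac29n\leq1,\qquad \kappa\leq\frac n2,\qquad \mu_*\leq\frac n3 .
\]
Moreover $\gamma^2(T-1)\geq\frac79g\geq\frac{14}{81}n^2$, and hence
\[
\Theta\leq\frac{\kappa^2\mu_*^2}{\gamma^2(T-1)}\leq\frac{9}{56}n^2 .
\]
When $\beta\leq2k$ we have $\mu\leq2$. Each of $\kappa^2$, $K$ and $\max\{1,\Theta\}$ is then at most $n^2/4$, and (\ref{cond}) follows. When $\beta=2k+1$ we have $\kappa^2+\max\{1,\Theta\}\leq\frac{23}{56}\cdot\frac{81}{4}<9$, so it suffices that
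\[
4g=k\Big(2+\frac{3}{2k-1}\Big)^2\geq2k+14 .
\]
The left-hand side equals $18$ for $k=2$, equals $20.28$ for $k=3$, and exceeds $4k+6\geq2k+14$ for $k\geq4$. $\hfill //$

\medskip
{\em Proof of Proposition \ref{p:comp}.} Lemmas \ref{lem:w} and \ref{lem:W} cover every case except $k=1$ with $N=6$ or $N=7$. In these cases $T=1$, so both $W$ and $w$ are affine in $t$. It is thus enough to compare their values $W_\pm$ and $w_\pm$ at $t=\pm1$. From (\ref{W}) we obtain
\begin{equation}
W_\pm=1-4e_\pm^2+4\sigma(1\pm\sigma)e_\pm'+4(N-1)\sigma Y,\qquad e_\pm=\frac12-\alpha\mp Y .
\label{Wpm}
\end{equation}

{\em - The case $N=6$.} Lemma \ref{lem:w} (i) gives $w_\pm\leq(1\pm2\sigma)^2$. To define $W$ we take
\[
y=(1-3\sigma)_+,\qquad\alpha=\frac{y^2}{2},\qquad Y=\frac{1-y^2}{4}+\frac\sigma2 .
\]
For $\sigma\leq\frac13$ we have $Y=2\sigma-\frac94\sigma^2$, $e_+=\sigma-\frac94\sigma^2$ and $e_-=5\sigma-\frac{27}{4}\sigma^2$. Hence
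\begin{align*}
W_+-(1+2\sigma)^2&=\sigma^2\Big(18-45\sigma-\frac{81}{4}\sigma^2\Big)\geq0,\\
W_--(1-2\sigma)^2&=\frac\sigma4\big(9+17y+43y^2+27y^3\big)\geq0 .
\end{align*}
For $\sigma\geq\frac13$ we have $W_\pm=\pm1-\frac14+4\sigma+7\sigma^2$. The two differences are then $3\sigma^2-\frac14$ and $3\sigma^2+8\sigma-\frac94$, and both are positive.

{\em - The case $N=7$.} To define $w$ we take $\Psi=1/D$ in (\ref{Psi}), where $D=1+\sigma+\sigma^2$. Then
\[
\alpha=\frac{2+3\sigma+4\sigma^2}{2D^2},\qquad Y=\frac{6\sigma+5\sigma^2+4\sigma^3}{2D^2}.
\]
This pair is admissible since $\sigma Y'\geq-3Y$. From (\ref{Gm}) we get
\[
3D^3E=3+7\sigma+6\sigma^2+5\sigma^3+8\sigma^4-3\sigma^5+\sigma^6 .
\]
Consequently $3D^4E=\Pi+\sigma^6(1-\sigma)^2$, where
\[
\Pi=3+10\sigma+16\sigma^2+18\sigma^3+19\sigma^4+10\sigma^5+5\sigma^6 .
\]
So $E>0$ and $w_\pm\leq3n_\pm^2/(4\Pi)$, with
\[
n_+=2+9\sigma+9\sigma^2+4\sigma^3,\qquad n_-=2-3\sigma-\sigma^2-4\sigma^3 .
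\]
We record that
\[
3n_+^2=12+108\sigma+351\sigma^2+534\sigma^3+459\sigma^4+216\sigma^5+48\sigma^6 .
\]
To define $W$ we take
\[
y=(1-4\sigma)_+,\qquad\alpha=\frac{y^2}{2},\qquad Y=\frac{5}{16}(1-y^2),
\]
and we must show that $4\Pi W_\pm\geq3n_\pm^2$.

For $\sigma\leq\frac14$, formula (\ref{Wpm}) gives
\begin{align*}
W_+&=1+6\sigma+33\sigma^2-108\sigma^3-36\sigma^4\geq1+6\sigma+3\sigma^2,\\
W_-&=1-\frac{49}{16}\sigma+\frac{\sigma y}{16}\big(143+153y+169y^2\big)\geq1-\frac{49}{16}\sigma>0 .
\end{align*}
Comparing coefficients we find
\[
4\Pi(1+6\sigma+3\sigma^2)-3n_+^2\geq4\sigma-11\sigma^2\geq0 .
\]
Since $0<n_-\leq2-3\sigma$, we also have
\[
4\Pi W_--3n_-^2\geq4(3+10\sigma)\Big(1-\frac{49}{16}\sigma\Big)-3(2-3\sigma)^2=\frac\sigma4(157-598\sigma)\geq0 .
\]

For $\sigma\geq\frac14$ we have $W_\pm=\pm\frac54-\frac{25}{64}+\frac{15}{2}\sigma$. Thus $W_+\geq\frac56+\frac{15}{2}\sigma$ and $W_-\geq\frac{15}{16}\sigma$. Comparing coefficients again,
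\[
4\Pi\Big(\frac56+\frac{15}{2}\sigma\Big)-3n_+^2\geq\frac{46}{3}\sigma-2>0 .
\]
Finally,
\[
5\sigma\Pi-4n_-^2=(30\sigma^2+63\sigma-16)+\sigma^3(120-10\sigma+63\sigma^2-14\sigma^3+25\sigma^4).
\]
The first parenthesis is positive for $\sigma\geq\frac14$, and the second exceeds $(5-\sigma)^2+\sigma^2(7-\sigma)^2$. Hence $4\Pi W_-\geq\frac{15}{4}\sigma\Pi\geq3n_-^2$. $\hfill //$

\section{The Sobolev term}\label{sec5}

Given $x_0$ and $\epsilon$, let $\omega=(\omega_1,\ldots,\omega_{N+1}):\R^N\to S^N$ be the inverse stereographic projection
\[
\omega(x)=\frac{\big(2\epsilon(x-x_0),\ \epsilon^2-|x-x_0|^2\big)}{\epsilon^2+|x-x_0|^2}.
\]
Its conformal factor is the function $\rho$ of Theorem \ref{thm:3}. On $S^N$ consider the operators
\[
P_j=\prod_{i=1}^j(-\Delta_S+c_i),\qquad 1\leq j<\frac N2 .
\]
We shall use their conformal covariance (see \cite{Be}): if $f\in C^\infty_c(\R^N)$ and $f=\rho^{N/2-j}\,\varphi\circ\omega$, then
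\begin{equation}
\int_{\R^N}|\nabla^jf|^2dx=\langle\varphi,P_j\varphi\rangle ,
\label{conf}
\end{equation}
where the inner product is that of $L^2(S^N)$.

\medskip
{\em Proof of Theorem \ref{thm:3}.} We may assume that $x_0=0$. Write $u=\rho^{\beta/2}v$ and $v=\varphi\circ\omega$. Let $L_{ab}=\omega_a\partial_b-\omega_b\partial_a$, $a<b$, be the generators of the rotations of $S^N$. They are skew-adjoint, they commute with $P_k$, and
\[
\sum_{a<b}L_{ab}^2=\Delta_S,\qquad\sum_{a<b}(L_{ab}\varphi)^2=|\nabla_S\varphi|^2 .
\]
The functions $f_{ab}=\rho^{\beta/2+1}(L_{ab}\varphi)\circ\omega$ therefore belong to $C^\infty_c(\Omega)$ and satisfy $\sum_{a<b}f_{ab}^2=\rho^\beta|\nabla v|^2$. Since $P_m-c_mP_k=-\Delta_SP_k$ and $\beta/2+1=N/2-k$, identity (\ref{conf}) gives
\begin{align*}
\int_\Omega|\nabla^mu|^2dx-c_m\int_\Omega|\nabla^k(\rho u)|^2dx
&=\sum_{a<b}\langle L_{ab}\varphi,P_kL_{ab}\varphi\rangle\\
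&=\sum_{a<b}\int_\Omega|\nabla^kf_{ab}|^2dx .
\end{align*}
We now apply Propositions \ref{p:W}, \ref{p:comp} and \ref{p:w} in turn. As $\rho^\beta$ is a constant multiple of $r^{-2\beta}$, we obtain
\begin{align*}
\sum_{a<b}\int_\Omega|\nabla^kf_{ab}|^2dx&\geq A(k)\int_\Omega W\,\frac{\rho^\beta|\nabla v|^2}{d^{2k}}dx
\geq A(k)\int_\Omega w\,\frac{\rho^\beta|\nabla v|^2}{d^{2k}}dx\\
&\geq A(k)c^2\int_\Omega\frac{\rho^\beta v^2}{d^{2m}}dx=A(m)\int_\Omega\frac{u^2}{d^{2m}}dx .
\end{align*}
This is (\ref{lin}). $\hfill //$

\medskip
We need one more identity. It is the commutator formula underlying \cite{FLi,C}, and we include its short proof.
\begin{lemma}\label{lem:comm}
For $u\in C^\infty_c(\R^N)$ there holds
\[
\sum_{a=1}^{N+1}\int|\nabla^m(\omega_au)|^2dx=\int|\nabla^mu|^2dx+(q-2)c_m\int|\nabla^{m-1}(\rho u)|^2dx .
\]
\end{lemma}
{\em Proof.} We have $(q-2)c_m=m(N+2m-2)$. By (\ref{conf}) it is enough to prove that
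\[
\sum_a\omega_aP_m\omega_a-P_m=m(N+2m-2)P_{m-1}.
\]
Both sides commute with rotations, so it suffices to test them on a normalized spherical harmonic $\varphi$ of degree $l$. Let $\zeta=l+N/2$. The eigenvalue of $P_j$ on $\varphi$ is
\[
p_j(\zeta)=(\zeta-j)(\zeta-j+1)\cdots(\zeta+j-1).
\]
Each $\omega_a\varphi$ is a sum of harmonics of degrees $l+1$ and $l-1$. Let $s_+$ and $s_-$ be the sums over $a$ of the squared norms of these components. Then $s_++s_-=1$, and the identity $\sum_a\omega_a(-\Delta_S)\omega_a=-\Delta_S+N$ gives $\zeta s_+-(\zeta-1)s_-=N/2$. Hence
\begin{align*}
s_+p_m(\zeta+1)+s_-p_m(\zeta-1)-p_m(\zeta)&=2m\big[(\zeta+m-1)s_+-(\zeta-m)s_-\big]p_{m-1}(\zeta)\\
&=m(N+2m-2)p_{m-1}(\zeta),
\end{align*}
as required. $\hfill //$

\medskip
{\em Proof of Theorem \ref{thm:1}.} Let $U$ be a non-empty open set with compact closure in $\Omega$ and let $0<\eta<1$. On $H^m_0(U)$ we define
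\[
I[u]=\int_U|\nabla^mu|^2dx-\eta A(m)\int_U\frac{u^2}{d^{2m}}dx,\qquad
\Lambda=\inf_{\|u\|_q=1}I[u].
\]
Since $U$ and $\eta$ are arbitrary, it is enough to show that $\Lambda\geq S:=S(m,N)$. The weight $d^{-2m}$ is bounded on $U$, so Theorem \ref{thm:3} and Lemma \ref{lem:comm} extend by density to $H^m_0(U)$. In particular $I[u]\geq(1-\eta)\|\nabla^mu\|_2^2$ and $\Lambda>0$.

Suppose that $\Lambda<S$. Then the infimum is attained, by the usual argument of \cite{BN,BL}. Indeed, a normalized minimizing sequence has a subsequence $u_j$ which converges to some $u$ weakly in $H^m_0(U)$, strongly in $L^2$ and almost everywhere. Let $\tau=\|u\|_q^q$. The Brezis-Lieb lemma gives $\|u_j-u\|_q^q\to1-\tau$, and so
\[
\Lambda=I[u]+\lim_j\|\nabla^m(u_j-u)\|_2^2\geq\Lambda\tau^{2/q}+S(1-\tau)^{2/q}.
\]
As $q>2$ and $0<\Lambda<S$, this forces $\tau=1$. Thus $u$ is a minimizer.

Next, following Hersch \cite{He}, we choose $x_0$ and $\epsilon$ so that
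\begin{equation}
\int_U\omega_a|u|^qdx=0,\qquad a=1,\ldots,N+1 .
\label{bal}
\end{equation}
These are the equations for a critical point of the function
\[
(x_0,\epsilon)\mapsto\int_U\log\Big(\frac{\epsilon^2+|x-x_0|^2}{\epsilon}\Big)|u|^qdx .
\]
The measure $|u|^qdx$ has compact support and no atoms. Hence this function tends to $+\infty$ outside compact subsets of $\R^N\times(0,\infty)$, and so it has a minimum.

By (\ref{bal}), as $h\to0$ we have
\[
\|(1+h\omega_a)u\|_q^2=1+(q-1)h^2\int_U\omega_a^2|u|^qdx+O(h^3).
\]
The function $h\mapsto I[(1+h\omega_a)u]-\Lambda\|(1+h\omega_a)u\|_q^2$ is non-negative and vanishes at $h=0$. Its second derivative there is non-negative, that is,
\[
I[\omega_au]\geq(q-1)\Lambda\int_U\omega_a^2|u|^qdx .
\]
We sum over $a$ and use $\sum_a\omega_a^2=1$, $\Lambda=I[u]$ and Lemma \ref{lem:comm}. This yields
\[
I[u]+(q-2)c_m\int_U|\nabla^{m-1}(\rho u)|^2dx\geq(q-1)I[u],
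\]
and therefore $I[u]\leq c_m\int_U|\nabla^{m-1}(\rho u)|^2dx$. On the other hand, Theorem \ref{thm:3} gives
\[
I[u]-c_m\int_U|\nabla^{m-1}(\rho u)|^2dx\geq(1-\eta)A(m)\int_U\frac{u^2}{d^{2m}}dx>0 .
\]
This contradiction shows that $\Lambda\geq S$. $\hfill //$

\section{Optimality of the constants and of the dimensions}\label{sec6}

{\em Proof of Theorem \ref{thm:2}.} (i) Any function in $C^\infty_c(\R^N)$ can be moved into $\Omega$ by a translation and a dilation, so $b\leq S(m,N)$. Next, dilate $\Omega$ about a point at which $\partial\Omega$ is differentiable. The dilated domains satisfy the same inequality. They eventually contain each compact subset of a fixed open half-space, and there their distance functions converge locally uniformly to that of the half-space. Since $A(m)$ is the best constant in (\ref{owen}) for a half-space \cite{O}, we get $a\leq A(m)$.

(ii) We argue as in \cite{BN,GG}. Assume that $0\in\Omega$, and let $\chi\in C^\infty_c(\Omega)$ satisfy $0\leq\chi\leq1$ and equal one near $0$. Let $\beta=N-2m$ and $b_\epsilon=(\epsilon^2+|x|^2)^{-\beta/2}$. We have $|\nabla^jb_\epsilon|\leq C_j|x|^{-\beta-j}$ uniformly in $\epsilon$. Since $2(\beta+m)>N$ and $\beta q>N$, it follows that as $\epsilon\to0$
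\[
\|\nabla^m(\chi b_\epsilon)\|_2^2=\|\nabla^mb_\epsilon\|_2^2+O(1),\qquad
\|\chi b_\epsilon\|_q^q=\|b_\epsilon\|_q^q+O(1).
\]
As $2/q<1$ and $b_\epsilon$ is extremal in (\ref{sob}), we conclude that
\[
\|\nabla^m(\chi b_\epsilon)\|_2^2-S(m,N)\|\chi b_\epsilon\|_q^2=O(1).
\]
If $N\geq4m$, then $2\beta\geq N$ and hence $\int_\Omega(\chi b_\epsilon)^2d^{-2m}dx\to\infty$. So $b=S(m,N)$ is incompatible with $a>0$. $\hfill //$

\medskip
{\bf Remark.} It is stated in \cite[Section 1]{LY2}, and for $m=2$, $N=6$ in \cite{LY1}, that the best coefficient on a half-space is smaller than $S(m,N)$ when $2m+2\leq N<4m$. The case worked out in \cite{LY2} is $N=2m+2$, where (\ref{main}) is said to require $A(m)\leq4^{-m}(m-1)(m!)^2$. We believe that the factor $4^{-m}$ is an error of normalization.

The condition compares the regular part of the Green function $\mathcal G$ of the unit ball, with pole at the origin, with its potential energy in the ball model of hyperbolic space. For $N=2m+2$ we have
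\[
\mathcal G(x)=\frac{(1-|x|^2)^m}{C_m|x|^2},\qquad C_m=4^m\pi^{m+1}(m-1)!\,,
\]
and the regular part at the origin is $-m/C_m$. The condition therefore reads
\[
\frac{m}{C_m}\geq A(m)\int_{|x|<1}\Big(\frac{2}{1-|x|^2}\Big)^{2m}\mathcal G^2dx=\frac{A(m)}{(m-1)\,m!\,(m-1)!\,C_m}.
\]
This is $A(m)\leq(m-1)(m!)^2$, which holds for every $m\geq2$. None of the proofs above depends on this remark.

\end{document}
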